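# Mobility edges in one-dimensional models with logarithmically slow quasi-periodic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy matching rule places the mobility edges of a slowly modulated chain at the ends of the interval common to all frozen Bloch bands. We determine how slow the modulation must be for this to hold, and what replaces the rule at the threshold. Let the hopping and the potential oscillate with phase $2\pi\alpha n/\ln^p n$. We prove that the rule is exact for $p>1$ and that there is no absolutely continuous spectrum for $p<1$. For $p=1$ the edges move to the solutions of $S(E)=\pi\alpha$, where $S$ is an explicit tunnelling action. Between the new edges and the old ones, for almost every boundary condition, the eigenfunctions decay as $\exp(-n^{1-S(E)/\pi\alpha+o(1)})$.

## I. Introduction

In one dimension, uncorrelated disorder localizes all states [1], while the Aubry-André (AA) model [2] localizes at all energies at once. Neither has a mobility edge. Das Sarma, He and Xie [3] found that the slowly varying potential $\mu\cos(2\pi\alpha n^v)$, $0<v<1$, has two. Tang and He [4] turned this into a general rule called energy matching: freeze the modulation at each of its values and intersect the resulting bands. They checked the rule numerically for modulated hopping and potential, and it has since been applied to other chains [5]. They also suggested, without giving a criterion, that the edges should disappear if the coefficients settle too slowly.

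The rule is a theorem when the local frequency decays like a power of $n$. Stolz [6] proved that the spectrum is purely absolutely continuous on the matching interval if, for some $r$, the $j$-th differences of the potential lie in $\ell^{r/j}$ for $1\le j\le r$. Simon and Zhu [7] obtained localization outside this interval in the continuum. Later work treats variable hopping and periodic backgrounds [8], and square-summable variation [9]. These results on extended states all need increments in some $\ell^r$. Conversely, the right-limit theorem of Last and Simon [10] makes matching necessary as soon as the increments tend to zero. We know of no earlier result that locates where, between these conditions, the rule fails.

In this paper we locate the threshold for the AA chains of Ref. [4] and solve the model on it. The local frequency decays logarithmically, so no difference of the coefficients lies in any $\ell^r$. The result extends the rule beyond the known summability classes, shows that this extension is sharp, and gives the exact edges where the rule first fails.

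Several ingredients are borrowed. We use Aubry duality [2], Bardeen's formula for a tunnelling amplitude [11], and Prüfer variables relative to a background wave [12]. Tunnelling actions are central to the semiclassical theory of Harper's equation [13] and to the mobility edges of Fedotov and Klopp [14], both at fixed frequency. Resonances caused by a drifting frequency appear in Thouless's work [15], and decaying potentials with a drifting frequency are treated by Frank and Larson [16].

## II. A tunnelling formula to determine the mobility edge

On $\ell^2(\mathbb N)$, with $u_0=0$, consider
$$
(Hu)_n=-t_nu_{n+1}-t_{n-1}u_{n-1}+V_nu_n,\qquad t_n=1+w\cos\theta_n,\quad V_n=\mu\cos(\theta_n+\phi).
$$
Here $0\le w<1$, $\mu\ge0$, $(w,\mu)\ne(0,0)$, and
$$
\theta_n=\frac{2\pi\alpha n}{\ln^p(n+2)},\qquad \alpha,p>0 .
$$
Let $H_\kappa$ be $H$ with $\kappa\in\mathbb R$ added to $V_1$. The local frequency $h_n=\theta_{n+1}-\theta_n$ satisfies
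$$
h_n\sim\frac{2\pi\alpha}{\ln^pn},\qquad h_n-h_{n+1}\sim\frac{p\,h_n}{n\ln n},\qquad h_{n+1}-2h_n+h_{n-1}=O(n^{-2}).\tag{1}
$$

Put $B(k)=|\mu e^{i\phi}-2w\cos k|$. As the frozen phase varies, the energy of the Bloch wave $e^{ikn}$ ranges between $-2\cos k-B(k)$ and $-2\cos k+B(k)$. The frozen bands therefore have union $[-2-B(0),\,2+B(\pi)]$, which lies in the spectrum by Weyl's criterion. The interior of their intersection is the matching interval
$$
I=\big(-2+B(0),\;2-B(\pi)\big),
$$
which may be empty.

Both functions $-2\cos k\pm B(k)$ increase strictly on $[0,\pi]$, because $w<1$. For $E\in I$, define $0<k_-\le k_+<\pi$ by
$$
-2\cos k_-+B(k_-)=E=-2\cos k_+-B(k_+).
$$
The allowed momenta at energy $E$ are $\pm[k_-,k_+]$. The two forbidden regions, around $0$ and $\pi$, have actions
$$
S_0(E)=2\int_0^{k_-}q\,dk,\qquad S_\pi(E)=2\int_{k_+}^{\pi}q\,dk,\qquad q(k)=\operatorname{arccosh}\frac{|E+2\cos k|}{B(k)} .\tag{2}
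$$
These are finite and continuous in $E$, since $\ln B$ is integrable. The action $S_0$ increases strictly from $0$ at the lower end of $I$, and $S_\pi$ decreases strictly to $0$ at the upper end. Set $S=\min(S_0,S_\pi)$ and
$$
\sigma(E)=\lim_{n\to\infty}\frac{S(E)}{h_n\ln n}=
\begin{cases}\infty,&p>1,\\ S(E)/2\pi\alpha,&p=1,\\ 0,&p<1,\end{cases}
\qquad I_{\rm ext}=\{E\in I:\sigma(E)>\tfrac12\}.
$$

**Theorem.**

(a) For every $\kappa$, the spectrum of $H_\kappa$ contains $I_{\rm ext}$ and is purely absolutely continuous there.

(b) For every $\kappa$, there is no absolutely continuous spectrum outside $I_{\rm ext}$. For almost every $\kappa$, the spectrum outside $I_{\rm ext}$ is pure point.

(c) For almost every $\kappa$, eigenfunctions with $E\notin I$ decay exponentially, and those with $E\in I\setminus I_{\rm ext}$ satisfy
$$
u_n^2+u_{n+1}^2=\exp\big(-n^{1-2\sigma(E)+o(1)}\big).\tag{3}
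$$

Thus $I_{\rm ext}=I$ for $p>1$, and $I_{\rm ext}$ is empty for $p<1$. For $p=1$ it is nonempty exactly when $\alpha<\alpha_c=\max_I S/\pi$. Its endpoints, the mobility edges, are then the unique solutions of
$$
S_0(E_-)=\pi\alpha,\qquad S_\pi(E_+)=\pi\alpha .\tag{4}
$$

The value $\frac12$ has a heuristic explanation. Near site $n$, Bragg reflection has amplitude about $e^{-S/h_n}=n^{-\sigma}$ per site. As the frequency drifts, a Bragg condition holds for about $\sqrt n$ sites, so one passage has strength $n^{1/2-\sigma}$.

## III. A momentum-space method to prove the formula

Constants $C$ may depend on the model, on $E$, and on the small parameters $\epsilon,\eta$ below. We write $\tilde O(Y)$ for a quantity bounded by $Ch^{-C}Y$. When $h=h_N$, this notation hides only powers of $\ln N$.

**Bloch waves at constant frequency**

Suppose first that $\theta_n=\theta+nh$ and $u_n=e^{in\xi}\sum_jc_je^{ij\theta_n}$. Direct substitution shows that $Hu$ has the same form, with $c$ replaced by
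$$
(\hat Hc)_j=b_{j-1}c_{j-1}-2\cos k_j\,c_j+\bar b_jc_{j+1},
$$
where
$$
k_j=\xi+jh,\qquad b_j=\tfrac12\mu e^{i\phi}-we^{-ih/2}\cos(k_j+h/2).
$$
Note that $|b_j|=\frac12B(k_j)+O(h)$.

For small $\eta>0$, let $K=[-k_-+\eta,\;2\pi-k_+-\eta]$. This interval contains one allowed region and most of the barrier on each side of it. Its parts within $3\eta$ of its endpoints are called the left and right ends. We take $\eta$ so small that they lie in $k<0$ and $k>\pi$, respectively.

**Lemma 1.** Let $E\in I$ and $0<\epsilon<S$, and let $\eta$ be small enough. For small $h$ there are a real number $\xi(h)$ and a unit vector $c(h)$, both smooth in $h$, with the following properties. Write $g=(\hat H-E)c$.

(i) The function $\xi$ is bounded, and $c,g$ are supported on $k_j\in K$. The first two derivatives of $\xi$ and $c$ are $\tilde O(1)$.

(ii) The vector $g$ vanishes outside the ends of $K$. Both $|c_j|$ and $|g_j|$ are at most $e^{-(S_0-\epsilon)/h}$ on the left end and at most $e^{-(S_\pi-\epsilon)/h}$ on the right end.

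(iii) The number $\bar\omega=\frac12\langle c,\partial_\xi\hat H\,c\rangle$ lies in $[1/C,C]$, and
$$
\xi'=\frac{\xi-\bar k}{h}+O(1)\qquad\text{for some }\bar k(h)\in[1/C,\pi-1/C].\tag{5}
$$

(iv) Assume $k_-<k_+$ and $S_0<S_\pi$. If $2\xi+mh=0$ for an integer $m$, then
$$
G:=\sum_jg_jc_{m-j}\quad\text{satisfies}\quad|G|\ge e^{-(S_0+\epsilon)/h}.
$$

*Proof.* Choose a smooth $\chi$ with $0\le\chi\le1$ that vanishes within $\eta$ of the endpoints of $K$ and equals $1$ at distance at least $2\eta$ from them. Let $J(\xi,h)$ be the restriction of $\hat H$ to $k_j\in K$, with $b_j$ multiplied by $\chi(k_j+h/2)$. Let $\beta_j$ be the modulus of this modified bond. Sites near the endpoints of $K$ are decoupled, with energy below $E$ on the left and above $E$ on the right.

*Decay in the barriers.* Let $c$ be a unit eigenvector of $J$ with eigenvalue $E'$, where $|E'-E|\le h$. For $k_j\le k_--\eta$ we have
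$$
d_j:=E'+2\cos k_j\ge\beta_{j-1}+\beta_j+\delta
$$
with a fixed $\delta>0$. Eliminating sites from the left gives
$$
|c_j|=\frac{\beta_j}{D_j}|c_{j+1}|,\qquad D_j=d_j-\frac{\beta_{j-1}^2}{D_{j-1}}\ge\beta_j+\delta,\tag{6}
$$
starting from $D_j=d_j$. In particular $\beta_j/D_j\le1-\delta'$ for a fixed $\delta'>0$.

The frozen recursion has the smooth fixed point $D(k)=\frac12\big(d+\sqrt{d^2-\chi^2B^2}\big)$, where $d=E+2\cos k$. Subtracting the two recursions gives
$$
|D_j-D(k_j)|\le(1-\delta')\,|D_{j-1}-D(k_{j-1})|+Ch,
$$
so $D_j=D(k_j)+O(h)$.

Where $\chi=1$ we have $D=\frac12Be^{q}$. Since $\beta_j\le\frac12B(k_j)+Ch$, Fatou's lemma gives, for $k\ge-k_-+3\eta$,
$$
\limsup_{h\to0}\;h\sum_{k\le k_j\le k_--\eta}\ln\frac{\beta_j}{D_j}\;\le\;-\int_k^{k_--\eta}q .\tag{7}
$$
If also $\beta_j\ge h/C$ on this range, then $\beta_j\ge(B(k_j)+h)/C$. Dominated convergence then makes (7) a limit, with equality.

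The right barrier is treated in the same way. For small $\eta$ this proves the bounds on $c$ in (ii). When $E'=E$, the bounds on $g=(\hat H-J)c$ follow.

*Choice of $\xi$.* By (6), $c$ has exponentially small weight outside $[k_--2\eta,\,k_++2\eta]$. On this interval, $\partial_\xi J$ has diagonal entries $2\sin k_j>0$ and off-diagonal entries of modulus $w\sin(k_j+h/2)$. Since $w<1$, diagonal dominance gives $\langle c,\partial_\xi J\,c\rangle\in[1/C,C]$. Thus every eigenvalue within $h$ of $E$ increases with $\xi$, at a speed in this range.

When $\xi$ increases by $h$, the matrix $J$ returns to itself up to relabelling. During this period, one decoupled level below $E$ enters and one above $E$ leaves. The number of eigenvalues below $E$ is periodic, so exactly one eigenvalue crosses $E$, counted with multiplicity. At the crossing all other eigenvalues are at least $h/C$ away, since otherwise there would be a second crossing.

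The implicit function theorem now gives a smooth branch $\xi(h)$ on which $E$ is a simple eigenvalue. Fix the phase of its eigenvector by $\langle c,\partial_hc\rangle=0$.

Let $Y$ be $\partial_\xi J$ with each entry multiplied by the momentum of its site or bond. Then
$$
\partial_hJ=h^{-1}(Y-\xi\,\partial_\xi J)+O(1).
$$
The Hellmann-Feynman formula gives (5), with $\bar k=\langle c,Yc\rangle/\langle c,\partial_\xi Jc\rangle$. Diagonal dominance, applied to $Y$ and to $\pi\partial_\xi J-Y$, keeps $\bar k$ away from $0$ and $\pi$. Equation (5) also gives
$$
\frac{d(\xi/h)}{d(1/h)}=\bar k+O(h),\tag{8}
$$
so $\xi$ is bounded.

It follows that $|j|\le C/h$ on $K$, and the derivatives of $J$ are $\tilde O(1)$. Perturbation theory with the gap $h/C$ completes (i). Replacing $J$ by $\hat H$ changes $\bar\omega$ by an exponentially small amount, which completes (iii).

*The resonant coefficient.* At resonance $k_{m-j}=-k_j$, and the vector $x_j=\overline{c_{m-j}}$ satisfies $((\hat H-E)x)_j=\overline{g_{m-j}}$. Choose $j_0$ with $|k_{j_0}|\le h$. The right end of $K$ lies in $k>\pi$, while $c$ vanishes for $k<-\pi$. Hence
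$$
G=\sum_{j\le j_0}\big(g_jc_{m-j}-g_{m-j}c_j\big)=\bar b_{j_0}c_{m-j_0}c_{j_0+1}-b_{j_0}c_{m-j_0-1}c_{j_0},
$$
the second equality being Green's identity. By (6) the two terms cannot cancel:
$$
|G|\ge\delta'\,|b_{j_0}|\,|c_{m-j_0}|\,|c_{j_0+1}|.\tag{9}
$$

Next, $|b_j|\ge h/C$ throughout the left barrier. If $\mu>0$, this follows from $|b_j|\ge\frac12\mu|\sin(\phi+h/2)|$. If $\mu=0$, then $S_0(E)=S_\pi(-E)$, so $S_0<S_\pi$ forces $E<0$. In that case $k_-<\pi/2$, and $|b_j|$ is bounded below there. Thus (7) holds with equality.

It remains to bound $c$ from below at the inner edge of the barrier. Since $k_-<k_+$, the function $B$ has no zero on $[k_-,k_+]$. On $[k_--2\eta,\,k_++2\eta]$, the frozen transfer matrices of $\hat H-E$ therefore form a compact family. Their spectral radii are at most $e^{\epsilon'}$, where $\epsilon'\to0$ as $\eta\to0$.

Fix $L$ so that their $L$-th powers have norm at most $e^{2\epsilon'L}$. The actual matrices change by $O(h)$ per step. Grouping them in blocks of length $L$ bounds any product of consecutive ones on this interval by $Ce^{3\pi\epsilon'/h}$.

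The maximum of $|c_j|$ is at least $\sqrt{h/C}$ and is attained on this interval. So for small $\eta$, the first site beyond $k_--\eta$ has $|c_j|\ge e^{-\epsilon/8h}$. Equality in (7) then gives $|c_j|\ge e^{-(S_0/2+\epsilon/4)/h}$ for $|k_j|\le2h$. Substitution in (9) proves (iv). ∎

**The amplitude equation**

Return to the actual phases $\theta_n$. For large $n$, define
$$
f_n=e^{i\Theta_n}\psi(\theta_n;h_n),\qquad \psi(\theta;h)=\sum_jc_j(h)e^{ij\theta},\qquad\Theta_{n+1}-\Theta_n=\xi(h_n).
$$
We work on a block $N\le n\le2N$, with $h=h_N$ and
$$
\zeta=e^{-(S-\epsilon)/h}+N^{-1}.
$$
The residual has the form
$$
r_n:=((H-E)f)_n=e^{i\Theta_n}\sum_jg_j[n]\,e^{ij\theta_n}.
$$
Here $g_j[n]$ is a smooth function of $(h_{n-1},h_n,h_{n+1})$, with two derivatives of size $\tilde O(1)$. It equals $g_j(h_n)$ when its three arguments agree.

Interpolating between Lemma 1(ii) and $\partial_h^2g_j=\tilde O(1)$ gives $\partial_hg_j=\tilde O(\zeta^{1/2})$. Taylor's formula and (1) then yield
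$$
g_j[n]=g_j(h_n)+\tilde O(N^{-1})=\tilde O(\zeta),\qquad g_j[n+1]-g_j[n]=\tilde O(\zeta^{1/2}N^{-1}).\tag{10}
$$

The current $\omega_n=t_n\operatorname{Im}(\bar f_nf_{n+1})$ obeys
$$
\omega_n-\omega_{n-1}=-\operatorname{Im}(\bar f_nr_n).\tag{11}
$$
At constant frequency the current is a trigonometric polynomial in $\theta$. Expanding it shows that its mean is $\bar\omega$. Its Fourier indices satisfy $|l|h\le2\pi-\eta$, because $K$ has length at most $2\pi-2\eta$. Therefore
$$
|e^{ilh}-1|\ge h/C\qquad(l\ne0).\tag{12}
$$
The constant-frequency version of (11) now bounds every nonconstant coefficient by $\tilde O(\zeta)$. Hence $\omega_n=\bar\omega(h_n)+\tilde O(\zeta)$.

For a nonzero real solution $u$ of the eigenvalue recurrence, put $z_n=t_n(u_nf_{n+1}-u_{n+1}f_n)$. Then
$$
\omega_nu_n=\operatorname{Im}(\bar f_nz_n),\qquad \omega_nu_{n+1}=\operatorname{Im}(\bar f_{n+1}z_n),\qquad z_n-z_{n-1}=-u_nr_n .\tag{13}
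$$
So $|z_n|$ and $|u_n|+|u_{n+1}|$ are comparable up to powers of $h$. Eliminating $u_n$ gives the exact equation
$$
z_n=z_{n-1}+\frac{i}{2\omega_{n-1}}\big(r_n\bar f_n\,z_{n-1}-r_nf_n\,\bar z_{n-1}\big).\tag{14}
$$

**An upper bound on growth**

**Lemma 2.** Let $\rho_n=|z_n|/\sqrt{\omega_n}$. For $N\le n\le2N$,
$$
\ln(\rho_n/\rho_N)=\tilde O\big(\zeta N^{1/2}+\zeta^2N+\zeta^{1/2}\big).
$$

*Proof.* To first order, the term $r_n\bar f_n$ in (14) cancels against (11). This leaves
$$
\ln\frac{\rho_n}{\rho_{n-1}}=\operatorname{Im}\sum_{|m|\le C/h}A_m(n)e^{i\Psi_m(n)}+\tilde O(\zeta^2),
$$
where
$$
A_m(n)=\frac{\sum_jg_j[n]\,c_{m-j}(h_n)}{2\bar\omega(h_n)},\qquad\Psi_m(n)=2\Theta_n+m\theta_n-2\arg z_{n-1}.
$$
By (10), $A_m=\tilde O(\zeta)$, and its increments are $\tilde O(\zeta^{1/2}/N)$. By (14),
$$
\Psi_m(n+1)-\Psi_m(n)=\Omega_m(h_n)+\tilde O(\zeta),\qquad\Omega_m(h)=2\xi(h)+mh .
$$

Equation (5) gives $\Omega_m'=(\Omega_m-2\bar k)/h+O(1)$, and $2\bar k$ stays away from $2\pi\mathbb Z$. The bounded function $\Omega_m$ therefore crosses a fixed neighbourhood of each multiple of $2\pi$ at most once, with slope at least $1/(Ch)$ in modulus.

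Put $X_n=|e^{i\Omega_m(h_n)}-1|$. By (1), the set $\{X_n\le s\}$ has $\tilde O(1+Ns)$ points, and for small $s$ it consists of a bounded number of intervals. The sites with $X_n\le N^{-1/2}$ thus contribute $\tilde O(\zeta N^{1/2})$.

On the remaining intervals, $\sum X_n^{-1}=\tilde O(N)$ and $\sum X_n^{-2}=\tilde O(N^{3/2})$. There we write
$$
e^{i\Psi_m(n)}=\frac{e^{i\Psi_m(n+1)}-e^{i\Psi_m(n)}}{e^{i\Omega_m(h_n)}-1}+\tilde O(\zeta/X_n)
$$
and sum by parts. The error term contributes $\tilde O(\zeta^2N)$, and the increments of $A_m$ contribute $\tilde O(\zeta^{1/2})$. The boundary terms and the increments of the denominator contribute $\tilde O(\zeta N^{1/2})$. Summing over $m$ proves the lemma. ∎

**Growth at a Bragg resonance**

**Lemma 3.** Let $E\in I$ satisfy $\sigma<\frac12$, $k_-<k_+$ and $S_0\ne S_\pi$, and let $0<\delta<1-2\sigma$. There are $N_l\to\infty$ with $\ln N_{l+1}/\ln N_l\to1$ such that the transfer matrix across some subinterval of $[N_l,2N_l]$ has norm at least $\exp(N_l^{1-2\sigma-\delta})$.

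*Proof.* Multiplication by $(-1)^n$, together with $E\to-E$ and $\phi\to\phi+\pi$, exchanges the two actions. So assume $S_0<S_\pi$. Choose $\epsilon$ with $4\epsilon<S_0$ and $2\epsilon<S_\pi-S_0$, and so small that
$$
Ne^{-(2S_0+4\epsilon)/h_N}\ge N^{1-2\sigma-\delta}\quad\text{for large }N.\tag{15}
$$

By (8), the resonances $2\xi(h_*)+mh_*=0$ occur at bounded spacing in $1/h_*$. For each one, let $N$ be the first large site with $h_N\le h_*$. By (1), these sites have the stated spacing. With $G$ and $\bar\omega$ evaluated at $h_*$, set
$$
\Gamma=\frac{|G|}{2\bar\omega}\ge C^{-1}e^{-(S_0+\epsilon)/h},\qquad \ell=\lfloor N\Gamma e^{-\epsilon/h}\rfloor .
$$

On $N\le n\le N+\ell$ we have $h_n-h_*=\tilde O(\ell/N)$. By the choice of $\epsilon$, every quantity of size
$$
\tilde O\big(\ell/N+N^{-1}+\zeta^2+e^{-(S_\pi-\epsilon)/h}\big)
$$
is $o(\Gamma)$. With an error $o(\Gamma)$, we may therefore make the following replacements in (14):

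- freeze all coefficients at $h_*$ and replace $\omega_{n-1}$ by $\bar\omega$;
- drop the right end of $g$;
- drop the constant Fourier coefficient of $r_n\bar f_n$, which is $\tilde O(\zeta^2)$ by Lemma 1(ii).

Also $\Omega_m(h_n)=o(\Gamma)$. The variable $y_n=z_ne^{-i(\Theta_{n+1}+m\theta_{n+1}/2)}$ thus satisfies
$$
y_n=y_{n-1}+My_{n-1}+a(\theta_n)y_{n-1}+\tilde a(\theta_n)\bar y_{n-1}+o(\Gamma)|y_{n-1}|,\qquad My=-\frac{iG}{2\bar\omega}\,\bar y .
$$
Here $a$ and $\tilde a$ are trigonometric polynomials of size $\tilde O(\zeta)$ with zero mean.

For a Fourier index $l$ of $a$, the number $lh_*$ is a difference of two points of $K$. For $\tilde a$ it is the sum of a point of the left end and a point of $K$, so it lies in $[-2k_-,\,2\pi-k_+]$. In both cases (12) applies. Hence the equations
$$
A(\theta+h_*)-A(\theta)=a(\theta),\qquad\tilde A(\theta+h_*)-\tilde A(\theta)=\tilde a(\theta)
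$$
have solutions of size $\tilde O(\zeta)$. The substitution
$$
y_n=x_n+A(\theta_{n+1})x_n+\tilde A(\theta_{n+1})\bar x_n
$$
removes the oscillating terms, with errors $\tilde O(\zeta^2+\ell/N)$. It leaves
$$
x_n=(1+M+o(\Gamma))x_{n-1}.
$$

As a map of $\mathbb R^2$, $M$ is symmetric with eigenvalues $\pm\Gamma$. In its orthonormal eigenbasis, the form $Q=x_+^2-x_-^2$ satisfies
$$
Q(x_n)\ge Q(x_{n-1})+\Gamma|x_{n-1}|^2\ge(1+\Gamma)Q(x_{n-1}).
$$
A vector starting on the expanding axis therefore grows by at least $e^{\Gamma\ell/3}$. Returning to $u$ costs only a power of $h$, and (15) gives the result. ∎

**Energies outside the matching interval**

**Lemma 4.** For almost every $E\notin I$ there is $a>0$ such that the transfer matrix across $[N,2N]$ has norm at least $e^{aN}$ for all large $N=2^l$.

*Proof.* Work on a small compact interval of energies below $-2+B(0)$ or above $2-B(\pi)$. These energies miss the frozen bands for an arc of phases. Thus $|V_n-E|\ge t_n+t_{n-1}+\delta$ on runs of at least $1/(Ch)$ sites, which recur within $C/h$ sites.

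Let $P$ solve the recurrence at energy $E+i\tau$, with $P_{N-1}=0$ and $P_N=1$. Put $M_n=\max_{N\le m\le n}|P_m|$. Green's identity gives
$$
2|P_nP_{n+1}|\ge\tau\sum_{m=N}^n|P_m|^2\ge\tau M_n^2 .\tag{16}
$$
Inside a run, $|P_n|\le(1+\delta/4)^{-1}\max|P_{n\pm1}|$. At its two middle sites, $|P|$ is therefore at most $e^{-a_1/h}M_b$, where $b$ is the end of the run and $a_1>0$ is fixed.

Take $\tau=e^{-a_1/h}$. Then (16) shows that $M^2$ grows by at least $\frac12e^{a_1/h}$ across each run. Using (16) once more, the polynomial $\Pi=P_{2N}P_{2N+1}$ satisfies $|\Pi(E+i\tau)|\ge e^{2a_2N}$ for some $a_2>0$.

The $2N+1$ zeros of $\Pi$ are real, so
$$
\int_{\mathbb R}\ln\Big|\frac{\Pi(E+i\tau)}{\Pi(E)}\Big|\,dE=\pi\tau(2N+1),
$$
with a nonnegative integrand. Hence $|\Pi(E)|\ge e^{a_2N}$ outside a set of measure $C\tau$. Since $\tau\le e^{-l^p/C}$ is summable in $l$, the Borel-Cantelli lemma applies. ∎

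**Proof of the theorem**

We use two standard facts. A nonzero solution is called subordinate if its $\ell^2$ norm on $[1,L]$ is asymptotically negligible compared with that of an independent solution.

First, the energies with no subordinate solution form an essential support of the absolutely continuous spectrum. The singular part is carried by the energies at which the solution obeying the boundary condition is subordinate [17]. Second, the integral over $\kappa$ of the spectral measures of $H_\kappa$ at site $1$ is Lebesgue measure [18].

*Part (a).* If $\sigma>\frac12$, choose $\epsilon$ so that $\zeta\le N^{-1/2-\delta}$ for some $\delta>0$. The bounds of Lemma 2 are then summable over dyadic blocks. By (13), every solution satisfies $|u_n|\le C_u|f_n|$ for large $n$.

On a stretch of $N^{1/4}$ sites, freezing the frequency changes $|f_n|$ by $o(1)$. By (12) and $\|c\|=1$, the average of $|f_n|^2$ on such a stretch is $1+o(1)$. So every solution has $\sum_{n\le L}u_n^2=O(L)$.

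Constancy of the Wronskian and the Cauchy-Schwarz inequality give a matching lower bound for every nonzero solution. No solution is subordinate, at any $E\in I_{\rm ext}$. This proves (a).

*Parts (b) and (c).* Let $\mathcal G_b$ be the resolvent at $E$ of $H$ restricted to $[1,b]$. This restriction has $b$ eigenvalues. By Borel-Cantelli, almost every $E$ has $\|\mathcal G_b\|\le b^3$ for all large $b$.

Let $P$ and $\tilde P$ be the solutions with $(P_0,P_1)=(0,1)$ and $(\tilde P_0,\tilde P_1)=(1,0)$. Then
$$
P_n=t_b\,\mathcal G_b(n,b)P_{b+1}\quad(n\le b),\qquad\tilde P_{b+1}=-t_0\,\mathcal G_b(1,1)P_{b+1}.\tag{17}
$$
Consequently the transfer matrix $T_n$ from the origin satisfies $\|T_n\|\le Cm^9|P_m|$ for all large $n$ and all $m>n$.

If the transfer matrix across $[n_1,n_2]$ has norm at least $e^Y$, then $T_{n_1}$ or $T_{n_2}$ has norm at least $e^{Y/2}/C$. Hence $|P_m|\ge e^{Y/2}/(Cm^9)$ for all $m>n_2$.

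Each of the conditions $k_-=k_+$ and $S_0=S_\pi$ holds for at most one energy, and $\sigma=\frac12$ holds for at most two. Lemmas 3 and 4 therefore give, for almost every $E\notin I_{\rm ext}$,
$$
\ln|P_n|\ge n^{1-2\sigma-o(1)}\quad(E\in I),\qquad\ln|P_n|\ge n/C\quad(E\notin I).
$$

For large $n$, reduction of order gives the nonzero solution
$$
u_n=P_n\sum_{m\ge n}\frac1{t_mP_mP_{m+1}} .
$$
By (17), $|u_n|\le C\sum_{m\ge n}m^3/|P_m|$. So $u$ is square summable and satisfies the upper bounds in (c). Summing Lemma 2 over dyadic blocks, with $\epsilon$ arbitrarily small, gives the lower bound in (3).

A subordinate solution thus exists for almost every $E\notin I_{\rm ext}$, which excludes absolutely continuous spectrum there. For almost every $\kappa$, the exceptional null set has zero spectral measure. At each remaining energy carrying singular spectrum, the subordinate solution is the square-summable $u$ above, so that energy is an eigenvalue. This proves (b) and (c). ∎

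## IV. Mobility edges of four AA models

Let $p=1$. Suppose $B(0)>0$, and put $x=E+2-B(0)$. Expanding (2) near $k=0$ gives
$$
S_0=\frac{\pi x}{\sqrt{B(0)(2+B''(0))}}+O(x^2).
$$
The upper edge follows by symmetry when $B(\pi)>0$. For small $\alpha$, Eq. (4) therefore becomes
$$
\begin{aligned}
E_-&=-2+B(0)+\alpha\sqrt{2B(0)+2\mu w\cos\phi-4w^2}+O(\alpha^2),\\
E_+&=2-B(\pi)-\alpha\sqrt{2B(\pi)-2\mu w\cos\phi-4w^2}+O(\alpha^2).
\end{aligned}
$$
The terms independent of $\alpha$ are the energy matching edges. In each example we assume that $I$ is nonempty.

**Modulated potential**

For $w=0$, the edges are $\pm E_c$, where
$$
2\int_0^{\arccos[(\mu+E_c)/2]}\operatorname{arccosh}\frac{2\cos k-E_c}{\mu}\,dk=\pi\alpha .
$$
For small $\alpha$, $E_c=2-\mu-\alpha\sqrt{2\mu}+O(\alpha^2)$.

**Modulated hopping**

For $\mu=0$, we have $E_c=2(1-w)-2\alpha\sqrt{w(1-w)}+O(\alpha^2)$. The action is largest at $E=0$, where $q$ is constant. The two edges therefore merge at exactly
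$$
\alpha_c=\operatorname{arccosh}(1/w).
$$
For $\alpha\ge\alpha_c$ there is no absolutely continuous spectrum, although all frozen bands still contain $(-2(1-w),\,2(1-w))$.

**Hopping and potential in phase**

For $\phi=0$, to first order in $\alpha$, the upper edge moves down by $\alpha\sqrt{2(1-w)(\mu+2w)}$. The lower edge moves up by $\alpha\sqrt{2(1-w)(2w-\mu)}$ if $\mu<2w$, and by $\alpha\sqrt{2(1+w)(\mu-2w)}$ if $\mu>2w$.

**Hopping and potential in quadrature**

For $\phi=\pi/2$, put $R=\sqrt{\mu^2+4w^2}$. The edges are $\pm E_c$, with $E_c=2-R-\alpha\sqrt{2R-4w^2}+O(\alpha^2)$.

## V. Discussion and an index of localization

The frozen bands do not depend on $\alpha$ or $p$, but the mobility edges do. No rule based only on those bands can therefore hold for all slowly varying modulations. In particular, the index of Ref. [4], which counts the frozen bands missing $E$, is zero throughout $I$. The Lyapunov exponent is also zero there, by Lemma 2.

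Equation (3) supplies an index that does detect the transition. For $p=1$ it is the stretching exponent of the eigenfunctions,
$$
\nu(E)=\lim_{n\to\infty}\frac{\ln\ln(u_n^2+u_{n+1}^2)^{-1}}{\ln n}=1-\frac{S(E)}{\pi\alpha}.
$$
It rises continuously from $0$ at the true mobility edge to $1$ at the energy matching edge. The same exponent $1-2\sigma$ is known for random potentials decaying like $n^{-\sigma}$ [19]. Here the chain is deterministic, its modulation does not decay, and $\sigma$ depends on the energy.

The theorem concerns the half-line, with hopping and potential sharing one phase $\theta_n$ up to a constant shift. Pure point spectrum is proved for almost every boundary potential, not for a prescribed one. We have not treated independent frequencies or the Su-Schrieffer-Heeger chain of Ref. [4].

## VI. Conclusion

For AA chains with phase $2\pi\alpha n/\ln^pn$, energy matching gives the exact mobility edges when $p>1$ and fails on the whole matching interval when $p<1$. At $p=1$ the edges solve $S(E)=\pi\alpha$. They tend to the energy matching values as $\alpha\to0$ and merge at a finite $\alpha_c$. Between the new edges and the old ones lies a stretched-exponentially localized phase with an explicit exponent.
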